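# A Complete Trichotomy for the Running Time of Boolean Holant Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal running time of every Boolean Holant problem on graphs of small cutwidth or pathwidth, assuming the counting Strong Exponential Time Hypothesis (#SETH). Let $\mathcal F$ be a finite set of algebraic complex signatures, not necessarily symmetric. Either $\operatorname{Holant}(\mathcal F)$ is computable in polynomial time, or its optimal base for cutwidth is exactly $\sqrt2$ or exactly $2$. The base $\sqrt2$ occurs precisely for the hard sets that satisfy a congruence which we call *divisibility*. For all other hard sets, the optimal base for pathwidth is the rank of an explicit matrix. For divisible sets it is an asymptotic rank. No hard set of symmetric signatures is divisible. Hence every hard case of the dichotomy of Cai, Guo and Williams has optimal base $2$ for cutwidth, and its optimal base for treewidth is a Hankel rank.

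**Keywords.** Counting problems, Holant problems, dichotomy theorem, cutwidth, treewidth, #SETH

## 1. Introduction

A dichotomy theorem separates the counting problems of a class into those computable in polynomial time and those that are #P-hard. It treats all hard problems alike. We ask how hard each of them is.

A *signature grid* $\Omega$ is a graph in which each vertex $v$ carries a function $f_v:\{0,1\}^{\deg v}\to\mathbb C$ from a set $\mathcal F$. The problem $\operatorname{Holant}(\mathcal F)$ is to compute
$$\operatorname{Holant}_\Omega=\sum_{x:E\to\{0,1\}}\ \prod_v f_v(x|_{E(v)}).$$
Cai, Guo and Williams [3] classified these problems for symmetric complex signatures. Symmetry was removed by Shao and Cai [19] for real weights, and by Liu, Meng and Wang [14] for complex weights. A recent preprint [24] treats every finite domain.

Suppose the vertices are ordered so that every cut has at most $k$ edges. Storing one number for each assignment to the cut gives an algorithm with running time $2^kn^{O(1)}$. In the tractable cases this table is unnecessary. Can it be made smaller for a problem that is still hard?

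It can. Let each edge require opposite bits at its two ends, and let $f$ be supported on the strings $(x,y,\bar x,\bar y)$. The edges then split into closed trails, each carrying one bit. A closed trail crosses a cut an even number of times, so the table has at most $2^{k/2}$ nonzero entries. The same saving occurs for a signature supported on the extended Hamming code, where there are no such trails. Both examples satisfy a congruence on triples of solutions, and we call such signature sets *divisible*.

We show that there is no other saving. Under #SETH, every Boolean Holant problem has optimal cutwidth base $1$, $\sqrt2$ or $2$, and divisibility separates the last two cases. We also find the optimal pathwidth base of every hard problem. For symmetric signatures we find the optimal treewidth base as well, so each hardness statement for a finite set in [3] becomes a tight bound on running time. The precise result is Theorem 5.1. Two things remain open: the treewidth base for asymmetric signatures, and a closed form for the pathwidth base of divisible sets.

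Tight bounds of this kind go back to Lokshtanov, Marx and Saurabh [15]. The closest results are those of Curticapean and Marx [6] for perfect matchings, and of Marx, Sankar and Schepper [16] for counting subgraphs with all degrees in a finite set $B$. The latter obtain the bases $\max B+1$ for treewidth and $2$ for cutwidth. We use their scheme of storing groups of variables in groups of vertices.

The hardness proofs in the dichotomy theorems do not control width, so we cannot reuse them. Instead we study the Lie algebra of the Zariski closure of the invertible gadgets on two wires. It gives three types of signature sets, one for each base.

Several tools come from earlier work. Zhou [23] simulates points in the closure of the invertible gadgets. Our Lemma 2.2 does this with a bound on width. Closed orbits of tensor networks appear in [1, 5, 24], and the description of invariant tensors by gadgets goes back to [17]. Guan, Shao and Shi [8] prune supports by linear programming. Our counting argument for divisible sets is Berlekamp's eventown argument [2].

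## 2. Preliminaries

### 2.1. Problems and Definitions

Throughout, $\mathcal F$ is a fixed finite set of nonzero signatures of positive arity with algebraic entries. Graphs may have loops and parallel edges, and we may assume that input grids are connected. An input of size $n$ comes with a vertex order, path decomposition or tree decomposition of width $k$. A number $c$ is the *optimal base* for that width parameter if the problem can be solved in time $c^kn^{O(1)}$, but not in time $(c-\varepsilon)^kn^{O(1)}$ for any $\varepsilon>0$.

We use #SETH only through the following consequence: for no $\delta>0$ can the satisfying assignments of a CNF formula $\varphi$ on $n$ variables be counted in time $(2-\delta)^n|\varphi|^{O(1)}$. In particular, $\mathrm{FP}\ne\#\mathrm P$.

### 2.2. Holographic Reduction

Let $V=\mathbb C^2$ with its standard bilinear form. A signature is a tensor in $V^{\otimes n}$, and an edge contracts two legs by the form. The form also lets us regard any leg as an input or an output.

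Fix a basis of $V$ with algebraic coordinates. A grid then becomes a system of constraints on bits placed at the half-edges. There is one constraint for each vertex, and one for each edge, given by the matrix of the form. The *weight* of an assignment is the product of all constraint values, and a *solution* is an assignment of nonzero weight. The Holant value is the sum of the weights, in every basis.

A basis is *orthogonal* if the form is diagonal in it, and *isotropic* if the form is antidiagonal. The two ends of an edge then carry equal or opposite bits, respectively. Up to scaling and order, the only isotropic basis is $(1,i),(1,-i)$.

In the isotropic basis, the *charge* of a string is its number of ones minus its number of zeros. Call $\mathcal F$ *one-sided* if the charges of its support strings are all nonnegative or all nonpositive. In that case let $\mathcal F^\circ$ be obtained by keeping only the entries of charge zero. Otherwise let $\mathcal F^\circ=\mathcal F$. The charges in a solution sum to zero, so passing to $\mathcal F^\circ$ changes no Holant value.

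### 2.3. Realization

A *gate* is a grid with dangling edges. It may contain bare wires, and we identify it with its signature.

A *closed class* is a family of Zariski closed cones of tensors that contains the identity maps and is closed under tensor products, permutations of legs and contractions. Its legs may belong to several two-dimensional spaces, called *sorts*, and to their duals. Let $\mathcal C$ be the Zariski closure of the scalar multiples of $\mathcal F$-gates. It is a closed class, and it is defined over $\overline{\mathbb Q}$.

**Fact 2.1.** Let $M$ be a square matrix in a closed class. The class contains the *Fitting idempotent* of $M$, the projection onto the range of a high power of $M$ along its kernel. It contains the inverse of $M$ on that range. If $M$ is diagonal, the class contains $\overline M$ and all powers $|M|^z$, taken on the support. If $M$ is positive semidefinite, it contains all $M^z$.

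Indeed, a closed semigroup of invertible matrices is a group, and a closed group of diagonal matrices is defined by monomial equations.

Let $G_n$ be the group of invertible elements of $\mathcal C\cap\operatorname{End}(V^{\otimes n})$, and let $\mathfrak g_n$ be its Lie algebra.

An algebraic tensor $t$ is *simulable* if, given $N$ in unary, one can compute in polynomial time an identity
$$t^{\otimes N}=\sum_j c_j\,g_j^{\otimes N}.$$
Here the $c_j$ lie in a fixed number field, and the $g_j$ are $\mathcal F$-gates with vertex orders of cutwidth bounded independently of $N$. Such a $t$ lies in $\mathcal C$. Apply the identity to all occurrences of $t$ in a grid. This writes the value of the grid as a linear combination of polynomially many values, in each of which $t$ is replaced by a gate of bounded cutwidth. We can do so successively for finitely many simulable tensors.

**Lemma 2.2.** The following algebraic tensors are simulable:

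1. every gate over simulable tensors;
2. every point in the Zariski closure of the scalar multiples of products of finitely many given simulable matrices;
3. every point in the Zariski closure of $G_2$.

*Proof.* Part 1 follows by substitution.

For part 2, let $W_j$ be the span of the tensors $w^{\otimes N}$, where $w$ is a product of at most $j$ of the given matrices. These spaces lie in a symmetric power of dimension $N^{O(1)}$. The space $W_j$ determines $W_{j+1}$, so the chain stabilizes after polynomially many steps, and a basis of short products can be found greedily. Every form of degree $N$ that vanishes on all products vanishes at $t$. Hence $t^{\otimes N}$ lies in the final space. Solve for the coefficients and substitute. A chain of gates of bounded cutwidth has bounded cutwidth.

For part 3, the invertible gates and the scalars generate a dense subgroup of $G_2$. Choose finitely many gates which, with the scalars, generate a closed subgroup of maximum dimension. Its identity component $H$ is normalized by every invertible gate, and finitely many gates always generate a finite subgroup of $G_2/H$. This quotient has a faithful representation over a number field in which the gates are rational. Finite matrix groups of a given degree over a number field have bounded order. So $G_2/H$ is finite, and finitely many gates generate a dense subgroup. Apply part 2. ∎

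### 2.4. Some Known Dichotomies

The affine signatures $\mathscr A$ and the product-type signatures $\mathscr P$ are defined as in [3]. Up to scalars, the affine signatures are the stabilizer states [7].

**Theorem 2.3** ([3]). For symmetric $\mathcal F$, the problem $\operatorname{Holant}(\mathcal F)$ is #P-hard unless one of the following holds, in which case it is in FP:

1. all non-degenerate signatures have arity at most two;
2. $\mathcal F$ is $\mathscr A$-transformable;
3. $\mathcal F$ is $\mathscr P$-transformable;
4. in an isotropic basis, all support strings have negative charge, except that binary signatures may also have strings of charge zero;
5. in an isotropic basis, all non-degenerate signatures are supported on Hamming weight at most one.

Liu, Meng and Wang [14] give a decidable list of tractable cases for arbitrary finite $\mathcal F$, and prove #P-hardness outside it. We use these two hardness theorems only to identify the problems that are not in FP. We also use the fact that a product of functions from $\mathscr A$, or from $\mathscr P$, can be summed in polynomial time, whether or not the functions are symmetric [4].

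## 3. A Sampling of Problems

The bases below follow from Theorem 5.1. The first three problems are #P-hard by Theorem 2.3, and all three have optimal cutwidth base $2$.

**Eulerian orientations of $2d$-regular graphs, $d\ge2$.** In the isotropic basis the signature is $\mathrm{EO}_{2d}$, the indicator of charge zero. The optimal treewidth base is $d+1$.

**Matchings of $d$-regular graphs, $d\geq3$.** The signature is $[\lambda,1,0,\dots,0]$. The optimal treewidth base is $2$ for every algebraic $\lambda$.

**Orientations of $d$-regular graphs without sources or sinks.** In the isotropic basis the signature is $[0,1,\dots,1,0]$. The optimal treewidth base is $2$ for $d=3$, and $3$ for $d\ge4$.

**Weighted Hamming codes.** Let every signature be supported on the $[8,4,4]$ code, with arbitrary weights. The code is self-orthogonal, so the set is divisible. Every hard problem of this form has optimal cutwidth base $\sqrt2$.

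## 4. Divisible Signatures

The *pattern* of three strings $x,y,z$ at position $i$ is $x_iy_iz_i$. Define
$$\nu(x,y,z)=\#\{i:\text{pattern }100\}-\#\{i:\text{pattern }011\}=\sum_i(2x_i-1)(y_i-x_i)(z_i-x_i).$$
A triple of strings for $f$ is *feasible* if some $\mathcal F$-grid has three solutions that restrict to these strings at a vertex labeled $f$.

**Definition 4.1.** The set $\mathcal F$ is *divisible* if, in some basis, a prime $p$ divides $\nu(x,y,z)$ for every feasible triple. Here the basis must be isotropic, or else orthogonal with $p=2$.

We need two refinements of $\nu$. A nonconstant pattern has *class* $j\in\{1,2,3\}$ if its $j$th bit differs from the other two. Let $\nu_j$ count the positions of class $j$, with sign $+$ if that bit is $1$ and sign $-$ otherwise. Thus $\nu_1=\nu$. We write $\vec\nu=(\nu_1,\nu_2,\nu_3)$.

### 4.1. Symmetric Divisible Sets

**Lemma 4.2.** If $\mathcal F$ is symmetric and divisible, then $\operatorname{Holant}(\mathcal F)\in\mathrm{FP}$.

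*Proof.* Suppose a support string contains the bits $1,0,0$. Rotating them gives a triple with $\vec\nu=(1,1,1)$. The bits $0,1,1$ similarly give $(-1,-1,-1)$. If the support contains strings $x,y$ whose Hamming weights differ by one, then $\nu(x,y,y)=\pm1$. So if all triples are feasible, every signature is a generalized equality or a binary disequality, and $\mathcal F$ is $\mathscr P$-transformable.

In an orthogonal basis, joining two copies of $f$ shows that all triples are feasible. Now let the basis be isotropic. If $\mathcal F$ is one-sided, replace it by $\mathcal F^\circ$. The supports are then closed under complement, so again all triples are feasible.

Otherwise both signs of charge occur. A triple is then feasible whenever a positive multiple of its vector $\vec\nu$ can be canceled by the vectors of other triples. To see this, add triples $(x,x,x)$ to balance the patterns $000$ and $111$, and pair up complementary patterns. If some support contains two Hamming weights, triples of the forms $(x,y,y)$ and $(y,x,x)$, and their permutations, cancel any vector. All triples are feasible in this case too.

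So assume each support has a single Hamming weight. The vectors $(1,1,1)$ and $(-1,-1,-1)$ cannot both occur, since they would be feasible. After exchanging $0$ and $1$ if necessary, no support string contains $0,1,1$. This is case 5 of Theorem 2.3. ∎

### 4.2. Pruning a Grid

A *cover* of $\Omega$ is a grid made from copies of the constraints of $\Omega$, in which each half-edge joins copies of the same two constraints as in $\Omega$.

**Lemma 4.3.** Fix any basis. In polynomial time we can select a set of *kept* support strings for each constraint of $\Omega$, with the following properties.

1. Every solution of every cover, including $\Omega$ itself, uses only kept strings.
2. Take any set of constraints of $\Omega$ and any $k$ assignments to it that use only kept strings. Some cover contains a copy of this set and has $k$ solutions that extend these assignments.

*Proof.* A *fractional solution* gives each constraint a probability distribution on its support, so that the two constraints at each half-edge induce the same marginal. Keep a string if it has positive probability in some fractional solution. Linear programming finds these strings. Averaging a solution of a cover over the copies gives a fractional solution, which proves part 1.

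Let $\mu$ be a rational fractional solution that is positive on all kept strings. The product distributions $\mu^{\otimes k}$ also have matching marginals. For a suitable large integer $M$, take $M\mu^{\otimes k}(s)$ copies of each constraint labeled by each $k$-tuple $s$ of kept strings. First join copies as required by the given set and its assignments. Then match the remaining half-edges so that labels agree. ∎

### 4.3. Two Ranks

A *flattening* of a signature is the matrix obtained by splitting its variables into row and column variables. Let $r(\mathcal F)$ be the largest rank of a flattening of a member of $\mathcal F^\circ$. For a symmetric signature $[f_0,\dots,f_n]$, these ranks are those of the Hankel matrices $(f_{i+j})$.

Fix an orthogonal or isotropic basis $\beta$. A *separation* of a grid consists of $m\ge1$ *middle* vertices and a partition of all other vertices, and all edges, into a left and a right part. No edge of one part may meet a vertex of the other. Flatten the tensor product of the middle signatures into left legs and right legs. Keep the rows that extend to a solution of the left part, and the columns that extend to a solution of the right part. The rank of this submatrix is the *rank of the separation*.

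Let $\kappa(\mathcal F,\beta)$ be the supremum of $(\text{rank})^{1/m}$ over all separations of $\mathcal F$-grids. Let $\kappa(\mathcal F)=\inf_\beta\kappa(\mathcal F,\beta)$.

## 5. Main Result, Algorithms, and Outline of Hardness Proof

**Theorem 5.1.** Assume #SETH. Let $\mathcal F$ be a finite set of algebraic complex Boolean signatures such that $\operatorname{Holant}(\mathcal F)\notin\mathrm{FP}$.

1. If $\mathcal F$ is divisible, the optimal base is $\sqrt2$ for cutwidth and $\kappa(\mathcal F)$ for pathwidth.
2. If $\mathcal F$ is not divisible, the optimal base is $2$ for cutwidth and $r(\mathcal F)$ for pathwidth.
3. If $\mathcal F$ is symmetric, then it is not divisible, and $r(\mathcal F)$ is also the optimal base for treewidth.

The hypothesis on $\mathcal F$ says that it lies outside the list in [14]. For symmetric sets, it says that none of the five cases of Theorem 2.3 holds.

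### 5.1. Algorithms for Theorem 5.1

These algorithms are unconditional. All numbers that occur have polynomial size in a fixed number field. The base $2$ for cutwidth was explained in Section 1.

**Base $\sqrt2$ for cutwidth.** Let $\mathcal F$ be divisible. Run the usual dynamic program using only kept strings, and store only nonzero entries. By Lemma 4.3, any three kept strings at a vertex form a feasible triple.

Consider a cut with $c$ edges and three stored assignments $x,y,z$. Extend each to the vertices on the left, and sum $\nu$ over those vertices. The contributions of the two ends of an internal edge cancel modulo $p$. Therefore $\nu(x,y,z)\equiv0\pmod p$.

Fix $x$. The vectors $y-x$ span a subspace of $\mathbb F_p^c$ on which the nondegenerate form $\sum_i(2x_i-1)u_iv_i$ vanishes. Its dimension $d$ is at most $c/2$. Some $d$ coordinates determine its vectors, and each coordinate of $y-x$ has two possible values. So at most $2^{c/2}$ assignments are stored.

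**Base $r(\mathcal F)$ for pathwidth.** Replace $\mathcal F$ by $\mathcal F^\circ$. Process each edge when both of its ends are in the bag. For a vertex $v$ in the bag, let $U_v$ be the row space of the flattening whose rows are indexed by the processed legs. The table is a vector in $\bigotimes_vU_v$, and processing an edge applies a linear map to at most two factors. Each $U_v$ has dimension at most $r(\mathcal F)$.

**Base $\kappa(\mathcal F,\beta)$ for pathwidth.** Run the same program in the basis $\beta$, with each $f_v$ replaced by its restriction $f'_v$ to kept strings. A flattening of $f'_v$ splits into blocks, one for each connected component of its bipartite support graph. Choose a basis of $U_v$ that respects the blocks, and store only nonzero coordinates.

At a given moment, call a tuple $b=(b_v)$ of blocks *reached* if some assignment to the processed part, using only kept strings, selects a row in $b_v$ for each bag vertex $v$. The table has at most
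$$D=\sum_{b\text{ reached}}\ \prod_v\operatorname{rank}(b_v)$$
nonzero coordinates. It suffices to find a separation of rank at least $D$ whose middle is the bag.

For each reached tuple, choose a witnessing assignment and complete it to a kept string at every bag vertex. Lemma 4.3 extends all these assignments to solutions of one cover. Its left part is the processed part, and its right part is the rest.

We now make every row of these blocks available. By Lemma 4.3, some cover has a copy of $v$ at which all kept strings occur in solutions. Delete that copy to obtain a gate $\Gamma_v$. On the left legs of the middle vertex $v$, insert a new copy of $v$ followed by $\Gamma_v$, joined to each other along the right legs of $v$. This insertion can retain a row, or replace it by any row that shares a column with it in the support graph. After enough insertions, every row of $b_v$ is available. Do the same for columns.

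The resulting grid is still a cover. Hence, on the available rows and columns, $\bigotimes f_v$ agrees with $\bigotimes f'_v$. The separation has rank at least $D$, as required.

**Base $r(\mathcal F)$ for treewidth.** Let $\mathcal F=\mathcal F^\circ$ be symmetric. Sylvester's theorem [10] says that a binary form of degree $n$ and largest Hankel rank $r$ can be written as $\sum_ju_j^{\,n-r_j+1}g_j$, with $u_j$ linear, $\deg g_j=r_j-1$ and $\sum_jr_j=r$. The $j$th summand is a combination of the derivatives of order less than $r_j$ of $(u_j+\varepsilon u'_j)^n$ at $\varepsilon=0$, where $u_j'$ is independent of $u_j$. Finite differences at $r_j$ points therefore give
$$\sum_{j=1}^{r}c_j(\varepsilon)\,v_j(\varepsilon)^{\otimes n}=f+O(\varepsilon)$$
with Laurent polynomial coefficients.

Substitute this at every vertex. The result is a spin system with at most $r(\mathcal F)$ states per vertex, whose edge weights are inner products of the vectors $v_j(\varepsilon)$. Compute its partition function over the tree decomposition and return the constant term.

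### 5.2. Outline of Hardness Proof for Theorem 5.1

Section 6 assigns to $\mathcal F$ a type $0$, $1$ or $2$, according to $\mathfrak g_2$. Types $1$ and $2$ can simulate all diagonal gates that are invariant under complement. Type $1$ is divisible, and type $2$ can simulate every $\mathrm{EO}_{2d}$. Section 7 turns these gates into lower bounds. Section 8 proves that type $0$ is tractable.

## 6. Gates of Arity Four

A *Pauli frame* is a triple $X,Y,Z$ of operators that are the Pauli matrices in some basis. Let $E_\pm=(X\pm iY)/2$, and let
$$S=\tfrac12(I\otimes I+X\otimes X+Y\otimes Y+Z\otimes Z)$$
be the swap of two wires.

We also let $A\otimes B$ act on $\operatorname{End}(V)$ by $C\mapsto\frac12\operatorname{tr}(BC)A$. Write $\circ$ for composition in this action. It is a contraction of gates. Write $H'$ for $H$ with its two factors exchanged, which is the adjoint of $H$ for the trace form. Put
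$$\mathfrak k=\mathfrak g_2\cap(\mathfrak{sl}_2\otimes\mathfrak{sl}_2).$$
These definitions apply to each sort of any closed class.

**Lemma 6.1.** In any closed class, $\mathfrak g_2$ is the sum of $\mathfrak k$ and a space of *local* elements $A\otimes I+I\otimes B$. The space $\mathfrak k$ is closed under $\circ$ and under $H\mapsto H'$. If $X\otimes X+Y\otimes Y\in\mathfrak k$, then $S\in\mathfrak g_2$. In $\mathcal C$, the space $\mathfrak k$ is also closed under transposing either factor.

*Proof.* Normalized partial traces, tensoring with $I$ and permuting wires send curves through the identity to curves through the identity. So they preserve the Lie algebras. This gives the decomposition and closure under exchange. In $\mathcal C$, reversing a wire gives transposition.

For $H,K\in\mathfrak k$, the family $\frac12\operatorname{tr}_3(e^{sH_{13}}e^{tK_{32}})$ lies in $G_2$ near the origin. Its first derivatives vanish there, and its mixed derivative is $H\circ K$. Taking logarithms shows $H\circ K\in\mathfrak k$.

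Finally, let $H=X\otimes X+Y\otimes Y$. Direct calculation gives
$$[[H_{12},H_{13}],H_{23}]=-8Z_1(Z_2-Z_3).$$
Tracing out the third wire gives $Z\otimes Z\in\mathfrak k$, and hence $S\in\mathfrak g_2$. ∎

Put $\tau(H)=\operatorname{tr}(HS)-\frac12\operatorname{tr}H$. This functional vanishes on local elements. On $\mathfrak k$ it is twice the trace of the action on $\mathfrak{sl}_2$.

**Definition 6.2.** The set $\mathcal F$ has *type 0* if $\tau$ vanishes on $\mathfrak g_2$. It has *type 2* if $S\in\mathfrak g_2$, and *type 1* otherwise.

**Lemma 6.3.** If $\mathcal F$ does not have type 0, then $Z\otimes Z\in\mathfrak k$, where $Z=\operatorname{diag}(1,-1)$ in some orthogonal or isotropic basis. For type 2 we may take the isotropic basis.

*Proof.* Split $\mathfrak{sl}_2$ into its symmetric plane and its skew line. The two transpositions split $\mathfrak k$ into four parts, and $\tau$ vanishes on the two mixed parts. For type 2, the skew–skew part of $S$ is a multiple of $Z\otimes Z$ with $Z$ skew. Such a $Z$ has an isotropic eigenbasis.

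In general, choose an algebraic $H$ in an unmixed part with $\tau(H)\ne0$. The Fitting idempotent of $H+H'$ under $\circ$ is a polynomial in $H+H'$ without constant term, so it lies in $\mathfrak k$. It is the orthogonal projection onto a nonzero nondegenerate subspace of the plane or of the line. If that subspace has dimension two, the projection is $X\otimes X+Y\otimes Y$ for some frame, and $\mathcal F$ has type 2. Otherwise it is $Z\otimes Z$ with $Z$ symmetric or skew. The eigenbasis of $Z$ is then orthogonal or isotropic. ∎

For types 1 and 2 we now work in the basis given by Lemma 6.3.

**Lemma 6.4.** For types 1 and 2, every algebraic diagonal gate that is invariant under complementing all its bits is simulable. For type 2, every $\mathrm{EO}_{2d}$ is simulable.

*Proof.* By Lemma 2.2, all gates $\operatorname{diag}(a,b,b,a)$ are simulable. Let $x_i$ be the XOR of the bit on wire $i$ with the bit on the first wire. If $\Phi(x)$ is an integer quadratic polynomial, then $2\Phi$ is an integer combination of $1$, the $x_i$ and the $x_i\oplus x_j$. So the diagonal gate $4^{-\Phi}$ is simulable. If $\Phi\ge0$, its powers converge to the indicator of $\Phi=0$, which is therefore simulable.

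The polynomial $xy-2xw-2yw+3w$ is nonnegative on bits and vanishes exactly when $w=xy$. We may also substitute $1-x$ for $x$. Using auxiliary wires closed into loops, we can thus compute any conjunction of literals, with a unique assignment to the auxiliary wires. A gate $\operatorname{diag}(1,a,a,1)$ between the first wire and the output multiplies one chosen entry by $a$. Products of such gates give the first claim.

For type 2, the projection $(I+S)/2$ is simulable. Multiply these projections over all pairs of $2d$ wires. The powers of the product converge to the symmetrizer. Applying the symmetrizer to $d$ bare wires gives a nonzero multiple of $\mathrm{EO}_{2d}$. ∎

**Lemma 6.5.** Every set of type 1 is divisible.

*Proof.* Consider a gate with three solutions. Call two patterns *dual* if they can occur at the two ends of an edge. Call the gate *closable* if there is a partner gate with three solutions whose dangling patterns are dual to its own. Feasible triples are closable. Joining two dangling edges with dual patterns preserves closability, since we can do the same in the partner.

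Let $\Lambda$ be the set of vectors $\vec\nu$ of the dangling patterns of closable gates. We take $\Lambda\subseteq\mathbb Z^3$ in the isotropic case and $\Lambda\subseteq\mathbb F_2^3$ in the orthogonal case. Disjoint unions and partners show that $\Lambda$ is a group. It is invariant under permuting coordinates. Replacing $(x,y,z)$ by $(x,y,y)$ maps $(\nu_1,\nu_2,\nu_3)$ to $(\nu_1-\nu_2,0,0)$.

Suppose $\mathcal F$ is not divisible. Then $\Lambda$ contains some $(1,\nu_2,\nu_3)$. It also contains $(0,\nu_2-1,0)$ and $(0,0,\nu_3-1)$, and hence $(1,1,1)$. Joining dual patterns gives a closable gate with exactly three nonconstant dangling edges, one of each class. Number them by their classes.

Join this gate to its partner along edge 3 and along all constant edges. The remaining legs are $1,2,1',2'$. The new gate has five solutions, obtained by combining the solutions of the two halves as $xx$, $xy$, $yx$, $yy$ and $zz$. On legs $1,2$, the solutions $x,y,z$ take the values $(\bar a,b)$, $(a,\bar b)$, $(a,b)$ for some bits $a,b$.

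Pass all edges through a diagonal gate from Lemma 6.4. Give it generic values on the first four solutions and their complements, the value $t$ on the fifth and its complement, and zero elsewhere. We obtain $M_0+tM_1\in\mathcal C$.

Regard $1,1'$ as inputs and $2,2'$ as outputs. The support of $M_0$ consists of the four boundary strings of the first four solutions. These strings are closed under complement, and generic values prevent cancellation. So $M_0$ is an invertible monomial matrix. The matrix $M_1$ is nonzero and is supported on the boundary string of $zz$ and its complement.

It follows that $M_0^{-1}M_1\in\mathfrak g_2$, and that this matrix flips both bits on one input and possibly on its complement. In the isotropic case the two input bits are opposite. In the orthogonal case they are equal, and we transpose the second factor. In both cases
$$H=\alpha E_+\otimes E_-+\alpha'E_-\otimes E_+\in\mathfrak k,\qquad(\alpha,\alpha')\ne(0,0).$$
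One of $\alpha+\alpha'$ and $\alpha^2+\alpha'^2$ is nonzero. So symmetrizing $H$ or $H\circ H$ gives a nonzero multiple of $X\otimes X+Y\otimes Y$. By Lemma 6.1, $\mathcal F$ has type 2. ∎

## 7. Lower Bounds

**Lemma 7.1.** Assume #SETH, and let $\mathcal F$ have type 1 or 2. Suppose a grid over simulable signatures has a separation with $m$ middle vertices and rank $N\geq2$. Let $c<N^{1/m}$.

1. If the middle signatures belong to $\mathcal F$, there is no algorithm with base $c$ for pathwidth.
2. If the middle signatures are binary equalities, each with one left and one right leg, there is no algorithm with base $c$ for cutwidth.

*Proof.* Let $\varphi$ be a CNF formula on $n$ variables. Use $n+1$ bits: the variables, and a flag that starts at $0$. For each literal of a clause, set the flag if the literal is true. At the end of the clause, require the flag to be set and reset it. The number of satisfying assignments is then a product of $O(|\varphi|)$ matrices between two product vectors, and each matrix acts on at most two bits.

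Take $j$ disjoint copies of the separation as one *register*. It has $jm$ middle vertices and rank $N^j$. Put $b=\lfloor j\log_2N\rfloor$. Choose an invertible submatrix $A$ of order $2^b$. For each of its rows fix a solution of the left part, and for each of its columns fix a solution of the right part. Distribute the $n+1$ bits over $\lceil(n+1)/b\rceil$ registers.

We build one *block* for each matrix in the product, and one for the start and the end of each register. Between two consecutive operations on a register, place a copy of its middle vertices. Put the corresponding left part in the earlier block and the right part in the later block. Add one reference loop that runs through all blocks.

Inside a block, pass all edges and the reference loop through one diagonal gate. When the reference bit is $0$, let this gate vanish except on combinations of the fixed solutions. Its values on those combinations are arbitrary. Choose them to cancel the weights of the solutions, apply $A^{-1}$, and perform the required operation. Extend the gate by invariance under complement. There are finitely many such gates, and they are simulable by Lemma 6.4.

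The value of the grid is $W_0+W_1$, where the index is the reference bit, and $W_0$ is the number of satisfying assignments. Write $w$ for the weight of an assignment before the diagonal gates are inserted. If $w(x)=w(\bar x)$ in every grid over the signatures of the separation, then $W_1=W_0$. Otherwise fix a grid and an assignment $x$ with $w(x)\ne w(\bar x)$. Add this grid as one more block, with a diagonal gate that selects $x$ when the reference bit is $0$. The new value is $w(x)W_0+w(\bar x)W_1$. In either case we recover $W_0$.

Replace the simulable signatures in the blocks by gates of bounded cutwidth, and arrange the blocks in order. For part 1, keep each middle vertex in the bags from its earlier block to its later block. For part 2, erase the middle vertices. Every query has pathwidth, respectively cutwidth, at most
$$jm\lceil(n+1)/b\rceil+O(1),$$
where the constant may depend on $j$. As $j$ grows, $jm/b$ tends to $m/\log_2N$. For a large fixed $j$, an algorithm with base $c$ contradicts #SETH. ∎

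**Corollary 7.2.** Assume #SETH. For types 1 and 2, no algorithm has base below $\sqrt2$ for cutwidth, or below $\kappa(\mathcal F,\beta)$ for pathwidth, where $\beta$ is the basis from Lemma 6.3. For type 2, no algorithm has base below $2$ for cutwidth, or below $r(\mathcal F)$ for pathwidth.

*Proof.* A cycle through two equality vertices has a separation of rank $2$ with $m=2$. This gives $\sqrt2$. The bound $\kappa(\mathcal F,\beta)$ follows from its definition.

For type 2, join two copies of $\mathrm{EO}_{2d}$ through $2d$ equality vertices. The rank is $\binom{2d}{d}$, and letting $d$ grow gives the base $2$.

Finally choose $f\in\mathcal F$ whose counterpart $f^\circ\in\mathcal F^\circ$ has a flattening of rank $r=r(\mathcal F)$. Partition the corresponding flattening of $(f^\circ)^{\otimes d}$ by row charge and column charge. Some part has rank at least $r^d/d^{O(1)}$. Let $q$ be the sum of its two charges.

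If $\mathcal F$ is one-sided, then $q=0$, and this part is also a submatrix of $f^{\otimes d}$. Otherwise $f^\circ=f$, and the charges of support strings of tensor products over $\mathcal F$ form a group. In either case some tensor product $h$ over $\mathcal F$, possibly empty, has a support string of charge $-q$.

Take $2d$ middle vertices labeled $f$. Put the row variables of $d$ of them on the left, and the row variables of the others on the right. On each side, join all these legs and the legs of a copy of $h$ to one $\mathrm{EO}$ vertex. All rows and columns with the chosen charges extend to solutions. The separation has rank at least $r^{2d}/d^{O(1)}$. Apply Lemma 7.1 and let $d$ grow. ∎

## 8. Signature Sets of Type 0

**Theorem 8.1.** If $\mathcal F$ has type 0, then $\operatorname{Holant}(\mathcal F)\in\mathrm{FP}$.

Throughout this section $\mathcal F$ has type 0. Adding binary equality to $\mathcal F$ does not change $\mathcal C$, so by subdividing edges we may assume that grids have no loops. For a Pauli frame, define the *dephasing gate* and the *Bell gate* by
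$$\Delta=I\otimes I+Z\otimes Z,\qquad Q=\sum_{P\in\{I,X,Y,Z\}}P^{\otimes4}.$$
If $\mathcal C$ contains such a gate, it contains one with an algebraic frame, because $\mathcal C$ is defined over $\overline{\mathbb Q}$.

### 8.1. When a Dephasing Gate Appears

**Lemma 8.2.** If $\mathcal C$ contains a dephasing gate, then $\operatorname{Holant}(\mathcal F)\in\mathrm{FP}$.

*Proof.* Work in the eigenbasis of $Z$. Let $\mathcal L$ be the set of functions $g$ with $\operatorname{diag}(g)\in\mathcal C$. It is closed under products and under summing out variables. By Fact 2.1 it is closed under conjugation, absolute value and inversion on the support. The gate $\Delta/2$ copies the bit of one wire to another, so the weight function of every grid belongs to $\mathcal L$.

Let $\mathcal L^*$ consist of the functions obtained from $\mathcal L$ by fixing variables. It has the same closure properties.

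*Step 1: For $g\in\mathcal L^*$ and any variable $x$, the two rows $g|_{x=0}$ and $g|_{x=1}$ are linearly dependent or orthogonal.*

A positive binary function $h\in\mathcal L$ has rank one, because $\tau(\log\operatorname{diag}h)=0$. Take $g(x,y,z)\in\mathcal L$, where $z$ lists the variables to be fixed. Put
$$\Gamma(x,x',z)=\sum_yg(x,y,z)\overline{g(x',y,z)},\qquad h(x,x')=\sum_z\frac{|\Gamma(x,x',z)|^2}{\Gamma(x,x,z)\,\Gamma(x',x',z)},$$
omitting terms with denominator zero. Then $h\in\mathcal L$. If the claim fails for some $z$, then $0<h(0,1)=h(1,0)<\min\{h(0,0),h(1,1)\}$. This contradicts rank one.

*Step 2: Every nonempty support in $\mathcal L^*$ is affine.*

Use induction on the arity. Let $R_0,R_1$ be the supports of the two rows. By induction, $R_0$, $R_1$ and $R_0\cup R_1$ are affine or empty. By Step 1 for the indicator of the support, either one row is empty, or $R_0=R_1$, or they are disjoint. In the last case they are complementary hyperplanes of their union. In each case the support is affine.

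*Step 3: A function $g\in\mathcal L^*$ with full support is a product of unary functions, or is affine.*

Step 1 for $|g|$ shows that $|g|$ is a product of unary functions. Apply Step 1 to $g/|g|$. On every subcube, the ratio of its two rows is constant or sums to zero. So this ratio changes by a sign along each edge, and the product of its signs on each square is $1$. Hence
$$g(x)=c\prod_iu_i^{x_i}\,(-1)^{q(x)}$$
for a quadratic form $q$ without linear terms.

Suppose $q\ne0$. Fixing variables and dividing by unary functions puts $(-1)^{xy}$ in $\mathcal L^*$. Whenever $u^x\in\mathcal L^*$, we obtain $|1+u(-1)^{y+y'}|\in\mathcal L^*$ by summing over $x$. Step 1 forces $u=\pm1$ or $u$ imaginary. Applying this to $|u_i|$ and to $u_i$ gives $u_i^4=1$, so $g$ is affine.

*Step 4: The algorithm.*

By Lemma 4.3, the kept strings of a constraint form a projection of the solution set of some cover. So they form an affine set, unless none is kept and the value is zero. Gaussian elimination finds all solutions of $\Omega$. Choose free coordinates for this affine space. As a function of them, the weight belongs to $\mathcal L$ and has full support. Its values at points of Hamming weight at most two determine $c$, the $u_i$ and $q$. We then sum a product of unary functions or an affine function. ∎

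### 8.2. Closed Orbits

We use two standard results.

* *Kempf* [11]. Let a connected reductive group act linearly on a vector space over a perfect field. Suppose the orbit closure of a rational point $T$ meets a closed invariant set $\Sigma$ defined over that field. Then a rational one-parameter subgroup takes $T$ to a limit in $\Sigma$. If $T\notin\Sigma$, it can be chosen so that its parabolic subgroup contains the stabilizer of $T$.
* *Kempf–Ness* [12]. A tuple of complex tensors has a closed orbit under the product of the general linear groups of its sorts if and only if it is *balanced* for some Hermitian inner products. This means that, on each sort, the one-leg reduced operators of the output legs and of the input legs have equal sums. The stabilizer of a balanced tuple is closed under adjoints.

For a tuple $T$, let $T^{\otimes N}$ be the tuple of tensor powers, with each sort $W$ replaced by $W^{\otimes N}$.

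**Lemma 8.3.** Fix inner products on the sorts. Suppose that every $T^{\otimes N}$ has a closed orbit and a stabilizer closed under adjoints. Then the closed class generated by $T$ is closed under adjoints.

*Proof.* Let $t$ be a member of $T$. The tensor $(t^\dagger)^{\otimes N}$ is fixed by the stabilizer of $T^{\otimes N}$, so it defines an equivariant map on the orbit. The orbit is closed and the group is reductive, so this map extends to an equivariant polynomial map. By the first fundamental theorem of invariant theory, its value is a linear combination of gates over $T^{\otimes N}$. These gates are the $N$th powers of gates over $T$. Thus every form of degree $N$ that vanishes on the gates over $T$ vanishes at $t^\dagger$. ∎

We also need the stabilizer of $Q^{\otimes N}=\sum_PP^{\otimes4}$, where $P$ ranges over Pauli words. A sum of fourth powers of linearly independent vectors determines those vectors up to scalars. So an element $g$ of the stabilizer permutes the Pauli words up to sign by conjugation. Then $g^\dagger g$ commutes with all of them. Hence the stabilizer consists of scalar multiples of unitaries, and it is finite modulo scalars.

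Now take a grid. Give each edge $e$ its own sort $V_e$ at one end, and the dual sort at the other. Its signatures form a tuple $T=(T_v)$, and its value is invariant under $\mathbf G=\prod_e\mathrm{GL}(V_e)$. Choose a one-parameter subgroup $\lambda$ whose limit $T^*$ lies in the closed orbit in the orbit closure of $T$.

Let $\mathcal C_T$ and $\mathcal D$ be the closed classes generated by $T$ and $T^*$. Forgetting sorts gives $\mathcal C_T\subseteq\mathcal C$. Taking the limit under $\lambda$ defines a map $\operatorname{gr}:\mathcal C_T\to\mathcal D$. It is the linear projection onto weight zero. It commutes with contractions, preserves eigenvalues and has dense image.

Call a closed class *rigid* if it is closed under adjoints and, on every sort, has $\mathfrak k=0$ and no dephasing gate.

**Lemma 8.4.** Suppose $\mathcal C$ has no dephasing gate. Then $\mathcal D$ is rigid. If $\mathcal D$ contains a Bell gate, so does $\mathcal C$.

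*Proof.* Choose inner products that balance $T^*$. At each edge the two reduced operators are equal, and so are their tensor powers. Thus every power of $T^*$ is balanced, and Lemma 8.3 applies.

On the unit groups for two wires of sort $e$, the map $\operatorname{gr}$ is a homomorphism with dense image. It is therefore onto, and so is its derivative. Since $\tau$ is invariant under conjugation, it vanishes on $\mathfrak g_2$ in $\mathcal D$. For $H\in\mathfrak k$, composing $H$ with its Hilbert–Schmidt adjoint gives an element of $\mathfrak k$ of trace zero. Hence $H=0$.

Every element of $\mathcal D$ is fixed by $\lambda$. If $\lambda$ is scalar on $V_e$, then $\operatorname{gr}$ does not change gates on that sort with equally many inputs and outputs. A Bell gate on $V_e$ forces $\lambda$ to be scalar there, which proves the last claim.

It remains to exclude $\Delta\in\mathcal D$. We may assume that $\lambda$ is not scalar on its sort. Then $Z$ is diagonal in the eigenbasis of $\lambda$. Under $\circ$, every element of $\mathcal D$ of this format preserves the diagonal matrices, the line of $E_+$ and the line of $E_-$. The gate $\Delta$ is the projection onto the diagonal matrices.

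Let $\mathcal Y$ be an irreducible component of this part of $\mathcal D$ through $\Delta$. We claim that no element of $\mathcal Y$ is invertible under $\circ$. Multiplication by $S$ identifies a neighborhood of the identity of $G_2$ with a neighborhood of the identity for $\circ$. Since $\mathfrak k=0$, the identity component of the unit group for $\circ$ consists of maps $C\mapsto ACB$. If $\mathcal Y$ contained an invertible element, it would lie in the closure of a coset of that component. The kernel of $\Delta$ would then have the form $\{C:ACB=0\}$. A two-dimensional space of this form contains no invertible matrix, whereas $\Delta$ kills $X$. This proves the claim.

By density, some $M\in\mathcal C_T$ has $\operatorname{gr}M\in\mathcal Y$ and acts invertibly on the diagonal matrices after applying $\operatorname{gr}$. Then $\operatorname{gr}M$ kills one of $E_\pm$, and $\operatorname{gr}M'$ kills the other. The Fitting idempotent $E$ of $M\circ M'$ therefore satisfies $\operatorname{gr}E=\Delta$.

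The range of $E$ is a plane of triangular matrices that projects onto the diagonal matrices. It contains $J=E(I)\in\mathcal C_T$, and $\operatorname{gr}J=I$. Multiplying this plane by $J^{-1}$ gives the span of $I$ and a triangular matrix $Z_1$ with diagonal $(1,-1)$. Put $E_1=(J^{-1}\otimes I)E$. The tensor $E_1\circ E_1'$ lies in $\operatorname{span}\{I,Z_1\}^{\otimes2}$ and has limit $\Delta$. So it equals $I\otimes I+Z_1\otimes Z_1$. This is a dephasing gate in $\mathcal C$, a contradiction. ∎

### 8.3. When a Bell Gate Appears

A *state* is a nonzero positive semidefinite operator. We write $\rho_C$ for its partial trace onto a set $C$ of wires. A state is *flat* if all its nonzero eigenvalues are equal. We use the fact that the fixed points of a unital quantum channel form a $*$-algebra [22].

**Lemma 8.5.** Let $\rho$ be a state in a rigid class, on a wire $a$ and a set $R$ of other wires, with $\rho_a$ invertible. Then either $\rho\propto\rho_a\otimes\rho_R$, or an isometry into $R$ identifies $\rho$ with $\psi\psi^\dagger\otimes\eta$. Here $\psi$ is a vector of rank two on $a$ and a dual wire, and $\eta$ is a state.

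In the second case we say that $a$ is *recoverable*. Then $\operatorname{rank}\rho=\frac12\operatorname{rank}\rho_R$.

*Proof.* Both conclusions are preserved by invertible operations on $a$, so assume $\rho_a=I$. Then $\rho$ is the Choi matrix of a channel $\mathcal N$ from the dual of $a$ to $R$. Compose it with its transpose channel:
$$\Phi(A)=\mathcal N^\dagger\big(\mathcal N(I)^{-1/2}\mathcal N(A)\,\mathcal N(I)^{-1/2}\big).$$
This is a unital channel in the class, and it is positive semidefinite for the Hilbert–Schmidt product. In a suitable frame,
$$\Phi=I\otimes I+s_1X\otimes X+s_2Y\otimes Y+s_3Z\otimes Z,\qquad 1\ge s_1\ge s_2\ge s_3\ge0.$$
If exactly one $s_i$ equals $1$, the powers of $\Phi$ under $\circ$ converge to a dephasing gate. Exactly two is impossible, since the fixed points form an algebra. If $0<s_1<1$, the powers are $I\otimes I+s_1^k(H+o(1))$, which gives a nonzero $H\in\mathfrak k$.

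So all $s_i$ are $0$ or all are $1$. In the first case $\mathcal N$ kills every traceless matrix, and $\rho$ is a product. In the second, $\mathcal N$ has a channel as a left inverse. The Knill–Laflamme theorem [13] then gives the stated form. ∎

**Lemma 8.6.** Let $\rho$ be a state in a rigid class whose one-wire marginals are invertible. Let $C$ be a minimal set of wires on which $\rho_C$ is not a product of one-wire states, and suppose $m=|C|\ge3$. Then all states in the class on the sorts of $C$ and their duals are flat, and the class contains a Bell gate.

*Proof.* By Lemma 8.5, each $a\in C$ is recoverable in $\rho_C$, so $\operatorname{rank}\rho_C=2^{m-2}$.

Let $A$ be a one-wire state in the class on the sort of $a$, and put $\rho'=\operatorname{tr}_a(A\rho_C)$. By recoverability, $\rho'$ has rank at least $2^{m-2}$, and $A\mapsto\rho'$ is injective. Take another wire $b\in C$. By minimality, the marginals of $\rho'$ on $b$ and on $C\setminus\{a,b\}$ are proportional to those of $\rho$. If $b$ were recoverable in $\rho'$, its rank would be $2^{m-3}$. So $\rho'\propto\rho_{C\setminus\{a\}}$, and $A$ is scalar.

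Thus all one-wire states on these sorts are scalar. In either case of Lemma 8.5, a state is now flat if its marginal on the other wires is flat. Induction proves the first claim.

Normalize $\rho_C=2^{-m}(I+K)$. Then $K$ is traceless on each wire. Flatness shows that $I+K$ has squared norm $4$ for the normalized trace. View $I+K$ as a map $\mathcal N$ from operators on two wires $a,b\in C$ to operators on the remaining wires, using normalized traces. Then $\Phi=\mathcal N^\dagger\mathcal N$ is a unital channel. It is also a state in the class, so it is flat. Hence it is an orthogonal projection of rank $4$.

Its range is a $*$-algebra $\mathcal B$ whose traceless part lies in $\mathfrak{sl}_2\otimes\mathfrak{sl}_2$. The commutator of two elements of $\mathfrak{sl}_2\otimes\mathfrak{sl}_2$ is local. Therefore $\mathcal B$ is commutative, and its four minimal projections are onto maximally entangled vectors. These vectors correspond to four orthogonal $2\times2$ unitaries. After making the first one $I$, the others are multiples of a Pauli frame. So in suitable frames $\Phi$ is proportional to $\sum_PP_a\otimes P_b\otimes P_a\otimes P_b$. Contracting the $b$ factors of two copies gives $Q$. ∎

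**Lemma 8.7.** If $\mathcal C$ contains a Bell gate and no dephasing gate, then $\mathcal F$ is $\mathscr A$-transformable.

*Proof.* Use an inner product that makes the frame of $Q$ Hermitian. The class $\mathcal C$ is generated by the tuple $T$ consisting of $Q$, $\mathcal F$, the bilinear form and its inverse.

The tensor $Q^{\otimes N}$ is balanced, so its orbit is closed. Its stabilizer is finite modulo scalars, and scalars act with opposite weights on the form and its inverse. Therefore $T^{\otimes N}$ has a closed orbit. An element of its stabilizer is a multiple of a unitary and preserves a nondegenerate form, so it is unitary. By Lemma 8.3, $\mathcal C$ is closed under adjoints. As in Lemma 8.4, type 0 gives $\mathfrak k=0$. So $\mathcal C$ is rigid.

The operator $Q/4$ is a projection on four wires whose proper marginals are scalar. By Lemma 8.6, all states in $\mathcal C$ are flat.

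Let $f$ be a member of $\mathcal F$, or the inverse of the form, and let $n$ be its arity. For each Pauli word $P$ put $c_P=f^\dagger Pf/f^\dagger f$. Contracting two copies of $ff^\dagger$ with one Bell gate per wire gives $\sum_Pc_P^2\,P\otimes P$, up to a scalar. As an operator on matrices, this is a state with eigenvalues proportional to the $c_P^2$. Since $c_I=1$, flatness gives $c_P\in\{0,\pm1\}$. Since $\sum_Pc_P^2=2^n$, exactly $2^n$ Pauli words fix $f$ up to sign. Thus $f$ is a stabilizer state, and it is affine in the basis of the frame. The inverse of a nonsingular affine binary signature is affine, so the form is affine too. ∎

### 8.4. When Every Closed Orbit Splits

For a given graph, let $\Sigma$ be the set of tuples in which every vertex tensor is a tensor product of factors of arity at most two. It is closed, invariant under $\mathbf G$, and defined over $\mathbb Z$. A tuple in $\Sigma$ is evaluated by multiplying matrices along paths and cycles.

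The next lemma uses the principle that the basic linear program solves convex problems on products of trees; see [9, 21].

**Lemma 8.8.** Let $T$ be a connected grid of bounded degree over a finite field $\mathbb F$, and suppose its orbit closure meets $\Sigma$. Then its value can be computed in time polynomial in its size and $|\mathbb F|$.

*Proof.* A *weighting* of an edge is a line $\ell\subset V_e$ over $\mathbb F$ and a number $w\ge0$. It gives weight $w$ to $\ell$, weight $-w$ to a complement, and the dual weights to $V_e^*$. Identifying all weightings with $w=0$ makes them a metric star.

For a weighting $a$ of all edges, let $m_v(a)$ be the least weight of a nonzero entry of $T_v$ in adapted bases. It does not depend on the complements. The function $m_v$ is homogeneous. It is also concave on the product of stars, because any two weightings have common adapted bases, in which $m_v$ is a minimum of linear functions.

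Suppose $a$ is rational and $\sum_vm_v(a)\ge0$. Scalar weights on the edges can distribute this sum evenly over the vertices. After scaling, we get a one-parameter subgroup under which $T$ has a limit. The limit has the same value as $T$. It is zero if the sum is positive, and otherwise it retains the entries of least weight.

We maintain a set $D$ of edges, initially empty, with a basis chosen on each. The current tuple will be fixed by a one-parameter subgroup that is diagonal and nonscalar on every edge of $D$, and scalar elsewhere. A weighting is *allowed* if it uses only basis lines on $D$.

Repeatedly look for an allowed $a$ with $\sum_vm_v(a)\ge0$ that is nonzero on an edge outside $D$. Take the limit, and add the edges on which $a$ is nonzero to $D$, with adapted bases. The old and new one-parameter subgroups commute and fix the limit, so a generic combination preserves the invariant. There are at most $|E|$ rounds.

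The search is a linear program. For every vertex $v$ and every allowed tuple $L$ of lines on its edges, introduce a weighting $a^{v,L}$ on those lines and a number $m^{v,L}\le m_v(a^{v,L})$. These are linear constraints. Require that $\sum_{v,L}m^{v,L}\ge0$. Require also that the total weight $c_{e,\ell}$ placed on each line $\ell$ of each edge $e$ be the same at both ends. Put
$$w_{e,\ell}=2c_{e,\ell}-\sum_{\ell'}c_{e,\ell'}.$$
For each $e\notin D$ and each $\ell$ in turn, test whether $w_{e,\ell}\ge1$ is feasible.

A weighting of the required kind gives a feasible point after scaling. Conversely, take a feasible point. On each edge at most one $w_{e,\ell}$ is positive. Give that line this weight, and give the edge weight zero if there is none. At a vertex with $M$ tuples $L$, the resulting weighting $a$ is the barycenter of the points $Ma^{v,L}$. Jensen's inequality in nonpositively curved spaces [20] gives $m_v(a)\ge\sum_Lm^{v,L}$. So $a$ is as required.

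When the search fails, consider all weights that are diagonal on $D$ and scalar elsewhere, and that give every nonzero entry nonnegative weight. They form a polyhedral cone. Take the limit under a rational point in its relative interior. We claim that this limit lies in $\Sigma$.

The closed orbit has not changed, and it lies in $\Sigma$. If the current tuple is already in $\Sigma$, the claim is clear. Otherwise Kempf's theorem gives a rational one-parameter subgroup with limit in $\Sigma$ whose flags are fixed by the stabilizer. On $D$ these flags must be basis lines. Since the search failed, the subgroup is scalar outside $D$. After conjugating within its parabolic subgroup, it belongs to our cone. The limit under a relative interior point is a further limit of its limit, so it lies in $\Sigma$. Factor the tensors and evaluate. ∎

**Lemma 8.9.** If $T^*\in\Sigma$ for every connected loopless grid, then $\operatorname{Holant}(\mathcal F)\in\mathrm{FP}$.

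*Proof.* Scale the signatures so that their entries lie in the ring of integers $\mathcal O$ of a number field. We use Seshadri's theorem [18] for the quotient by $\mathbf G$ over $\mathcal O$. It says that closed invariant subschemes have closed images, and that two geometric points have the same image exactly when their orbit closures meet.

The image of $T$ lies in the image of $\Sigma$. The same is therefore true of its reduction modulo every prime ideal $\mathfrak p$. So the orbit closure of the reduction meets $\Sigma$, and Lemma 8.8 computes the value modulo $\mathfrak p$.

In an integral basis, the value has coordinates of $O(n)$ bits. Use all prime ideals above the unramified rational primes up to a suitable $O(n)$ bound. Their residue fields have polynomial size, and the Chinese remainder theorem recovers the value. ∎

*Proof of Theorem 8.1.* By Lemma 8.2 we may assume that $\mathcal C$ has no dephasing gate. By Lemma 8.9 we may assume that, for some grid, a tensor $T^*_v$ has an indecomposable factor $t$ of arity at least three.

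The class $\mathcal D$ of this grid is rigid by Lemma 8.4. Tracing out the other factors shows that it contains $\rho=tt^\dagger$. Since $t$ is indecomposable, $\rho$ is not a product and its one-wire marginals are invertible. Take a minimal set $C$ on which $\rho_C$ is not a product. If $|C|=2$, Lemma 8.5 makes $\rho_C$ of rank one, and then $t$ decomposes. So $|C|\ge3$.

Lemma 8.6 gives a Bell gate in $\mathcal D$, and Lemma 8.4 gives one in $\mathcal C$. By Lemma 8.7, $\mathcal F$ is $\mathscr A$-transformable and hence tractable. ∎

## 9. The Main Trichotomy

*Proof of Theorem 5.1.* Since $\operatorname{Holant}(\mathcal F)\notin\mathrm{FP}$, Theorem 8.1 shows that $\mathcal F$ has type 1 or 2. Let $\beta$ be the basis from Lemma 6.3.

Corollary 7.2 excludes cutwidth bases below $\sqrt2$ and pathwidth bases below $\kappa(\mathcal F,\beta)$. Section 5.1 achieves the pathwidth base $\kappa(\mathcal F,\beta')$ for every basis $\beta'$. Hence $\kappa(\mathcal F,\beta)=\kappa(\mathcal F)$, and this base is optimal. If $\mathcal F$ is divisible, Section 5.1 also achieves the cutwidth base $\sqrt2$. This proves part 1.

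If $\mathcal F$ is not divisible, it has type 2 by Lemma 6.5. Corollary 7.2 and Section 5.1 then give the optimal bases $2$ and $r(\mathcal F)$. This proves part 2.

If $\mathcal F$ is symmetric, it is not divisible by Lemma 4.2. The lower bound for pathwidth applies to treewidth, and Section 5.1 gives the matching algorithm. This proves part 3. ∎
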